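\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eng}{\mathcal{E}}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\osc}{osc}

\title[Polyharmonic necks and the logarithmic kernel]{Necks of Extrinsic Polyharmonic Maps\\ and the Logarithmic Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B44, 58E20}
\keywords{polyharmonic maps, energy identity, no neck, Pohozaev identity}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ai and Yin that extrinsic polyharmonic maps in the critical dimension bubble without loss of energy and without necks. It rests on one elementary estimate for logarithmic potentials.
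\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $N\subset\R^K$ be a closed smooth submanifold and let $m\ge1$. A map $u$ from a domain $\Omega\subset\R^n$ into $N$ is \emph{extrinsic $m$-polyharmonic} if it is a critical point of
\[
  \eng(u;\Omega)=\frac12\int_\Omega|\nabla^m u|^2
\]
among maps into $N$. For smooth $u$ this means that
\begin{equation}\label{eq:EL}
  \Delta^m u\perp T_uN .
\end{equation}
The cases $m=1$ and $m=2$ are harmonic and biharmonic maps. Throughout, $n=2m$. In this dimension both $\eng$ and
\[
  E(u;\Omega)=\int_\Omega|\nabla^m u|^2+|\nabla u|^{n}
\]
are invariant under dilations. Weak solutions are then smooth, by work of H\'elein \cite{He} for $m=1$, of Chang, Wang and Yang \cite{CWY} and Wang \cite{Wa} for $m=2$, and of Gastel and Scheven \cite{GS} in general.

A sequence of solutions with bounded energy may still concentrate. Write $B_\rho$ for the ball of radius $\rho$ about $0\in\R^n$, and $B=B_1$. As in Ai and Yin \cite{AY}, we consider smooth polyharmonic maps $u_i:B\to N$ that form a single bubble:
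\begin{enumerate}[label=(H\arabic*)]
  \item $u_i\to u_\infty$ in $C^\infty_{loc}(B\setminus\{0\})$;
  \item $v_i:=u_i(\lambda_i\,\cdot)\to\omega$ in $C^\infty_{loc}(\R^n)$ for some positive $\lambda_i\to0$;
  \item $\omega$ is the only bubble.
\end{enumerate}
Condition (H3) has its usual meaning. If, along a subsequence, $x_i\to0$, $r_i\to0$ and
\begin{equation}\label{eq:other}
  \frac{r_i}{\lambda_i}+\frac{\lambda_i}{r_i}+\frac{|x_i|}{\lambda_i}\to\infty,
\end{equation}
then $u_i(x_i+r_i\,\cdot)$ does not converge, locally smoothly off a finite set, to a nonconstant map. In \cite{AY} this hypothesis is used in the form due to Ding and Tian \cite{DT},
\begin{equation}\label{eq:DT}
  \lim_{\delta\to0}\lim_{R\to\infty}\limsup_{i\to\infty}\ \sup_{2\lambda_iR<\rho<\delta/2}E(u_i;B_{2\rho}\setminus B_{\rho/2})=0 .
\end{equation}
Our proof works under either formulation.

Neither (H1) nor (H2) controls $u_i$ on the \emph{neck} $\Sigma_i(\delta,R)=B_\delta\setminus B_{\lambda_iR}$. There are two classical questions about this region.
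\begin{enumerate}[label=(Q\arabic*)]
  \item Does it carry no energy in the limit, that is,
  \begin{equation}\label{eq:Q1}
    \lim_{\delta\to0}\lim_{R\to\infty}\limsup_{i\to\infty}E(u_i;\Sigma_i(\delta,R))=0\,?
  \end{equation}
  \item Does its image shrink to a point, that is,
  \begin{equation}\label{eq:Q2}
    \lim_{\delta\to0}\lim_{R\to\infty}\limsup_{i\to\infty}\osc_{\Sigma_i(\delta,R)}u_i=0\,?
  \end{equation}
\end{enumerate}
For harmonic maps, see \cite{Jo,Pa,DT,QT,LW}. For biharmonic maps, see \cite{HM,WZ,LR,LY}. Ai and Yin answered both questions for every $m$, and our purpose is to give a new proof of their theorem.

\begin{thm}[Ai--Yin \cite{AY}]\label{thm:main}
Let $u_i:B\subset\R^{2m}\to N$ be smooth extrinsic $m$-polyharmonic maps with $\eng(u_i;B)\le\Lambda$ that satisfy \textup{(H1)--(H3)}. Then \eqref{eq:Q1} and \eqref{eq:Q2} hold, and for $0<s<1$,
\begin{equation}\label{eq:identity}
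  \lim_{i\to\infty}E(u_i;B_s)=E(u_\infty;B_s)+E(\omega;\R^{2m}).
\end{equation}
If the convergence in \textup{(H1)} holds up to $\partial B$, as in the standing assumptions of \cite{AY}, then \eqref{eq:identity} also holds for $s=1$.
\end{thm}

\begin{cor}\label{cor:main}
The limits $\lim_{x\to0}u_\infty(x)$ and $\lim_{|z|\to\infty}\omega(z)$ exist and are equal.
\end{cor}

The only earlier proof that we know for $m\ge3$ is that of \cite{AY}, which builds on Liu and Yin \cite{LY}. It begins with an $\eps$-regularity theorem. The tangential derivatives are then controlled by a three circle theorem for polyharmonic functions. The radial derivatives are controlled by a Pohozaev identity, which requires an expansion of $\Delta^m$ in cylindrical coordinates and leads to a difference inequality.

We need none of these steps. In dimension $2m$ the fundamental solution of $\Delta^m$ is a multiple of $\log|x|$, whatever the value of $m$, and this allows all derivatives to be estimated together. Put
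\[
  [w](x)=\max_{1\le k\le n-1}|x|^k|\nabla^kw(x)| .
\]
The main ingredient is the following estimate.

\begin{thm}\label{thm:key}
Let $n=2m$ and $0<\alpha<1$. There is a constant $C_0=C_0(m,\alpha)$ with the following property. Let $w\in C_c^\infty(\R^n;\R^K)$, $f=\Delta^mw$ and $\rho,A>0$. Suppose that
\begin{equation}\label{eq:poh}
  \int_{B_\rho}\inner{f,(x\cdot\nabla)w}dx=0
\end{equation}
and
\begin{equation}\label{eq:growth}
  |y|^n|f(y)|\le A\max\Big\{\frac{|y|}{\rho},\frac{\rho}{|y|}\Big\}^{\alpha}\qquad\text{for all }y\ne0 .
\end{equation}
Then $[w]\le C_0A$ on $\partial B_\rho$.
\end{thm}

Since $\Delta^mu$ is at least quadratic in the derivatives of $u$, Theorem~\ref{thm:key} gives power decay along the neck after a single absorption. Besides the fundamental solution, the only analytic result that we quote is the linear interior $L^p$ estimate \eqref{eq:Lp}. The energy bound is not otherwise used once (H3) is assumed.

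The ingredients have precedents. The use of a Pohozaev identity to rule out necks goes back to \cite{SU,LW}. The proof of Theorem~\ref{thm:key} symmetrizes the kernel $x\cdot(x-y)/|x-y|^2$, a device known from the prescribed $Q$-curvature equation; see Xu \cite{Xu} and Hyder \cite[Lemma~3.5]{Hy}. The closest work in method is that of Yin \cite{Yin} on harmonic maps. He solves the Poisson equation with weight $(|x|+\lambda_i/|x|)^\alpha$ and bounds the logarithmic term by the Pohozaev identity. There, a known decay estimate is the starting point and is improved, whereas here the decay is derived from smallness alone. Related pointwise estimates for $m=1,2$ appear in \cite{DGR,Mi}. The smallness itself comes from the standard point selection argument of blow-up analysis.

Section~\ref{sec:scheme} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from Theorem~\ref{thm:key} and a smallness lemma. Theorem~\ref{thm:key} is proved in Section~\ref{sec:pohozaev}, and the lemma in Appendix~\ref{sec:small}.

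\section{The scheme of the neck analysis}\label{sec:scheme}

Fix $\alpha\in(0,1)$ and set
\[
  \psi_i(\rho)=\rho^\alpha+(\lambda_i/\rho)^\alpha .
\]
In this section constants may depend on $m$, $N$, $\alpha$ and the sequence, but not on $i$. The theorem will follow from one pointwise bound.

\begin{claim}\label{clm:decay}
There is a constant $C$ such that, for all large $i$,
\[
  [u_i](x)\le C\psi_i(|x|)\qquad\text{for }0<|x|\le\tfrac12 .
\]
\end{claim}

\subsection{The equation on the neck}

Let $\Pi$ be the nearest point projection onto $N$, defined near $N$. For $p\in N$, the differential $D\Pi(p)$ is the orthogonal projection onto $T_pN$. Let $u$ be smooth and polyharmonic, and apply $\Delta^m$ to the identity $u=\Pi(u)$. The top order term $D\Pi(u)\Delta^mu$ vanishes by \eqref{eq:EL}. What remains is
\begin{equation}\label{eq:system}
  \Delta^mu=\sum_{a\ge2}\ \sum_{\substack{k_1+\dots+k_a=n\\ k_j\ge1}}
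  T_{k_1\dots k_a}(u)\big(\nabla^{k_1}u,\dots,\nabla^{k_a}u\big),
\end{equation}
where the $T_{k_1\dots k_a}(p)$ are multilinear maps that depend smoothly on $p\in N$. Each term has at least two factors, and each $k_j$ is at most $n-1$. Hence, with $C_1=C_1(m,N)>0$,
\begin{equation}\label{eq:quadratic}
  |x|^n|\Delta^mu(x)|\le C_1[u](x)^2\qquad\text{whenever }[u](x)\le1 .
\end{equation}

Hypothesis (H3) enters only through the next lemma, which is proved in Appendix~\ref{sec:small}.

\begin{lem}\label{lem:small}
For every $\eps\in(0,1]$ there are $\delta_0\in(0,\frac12)$ and $R_0>1$ such that, for all large $i$,
\[
  [u_i](x)\le\eps\qquad\text{for }\lambda_iR_0\le|x|\le\delta_0 .
\]
\end{lem}

\subsection{The decay of the derivatives}

\begin{proof}[Proof of Claim~\ref{clm:decay}]
Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline{B}_{1/2}$, and put
\[
  w_i=\chi u_i,\qquad f_i=\Delta^mw_i,\qquad A_i=\sup_{y\ne0}\frac{|y|^n|f_i(y)|}{\psi_i(|y|)} .
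\]
Each $A_i$ is finite, because $f_i\in C_c^\infty(\R^n)$ and $\psi_i\ge\lambda_i^{\alpha/2}$.

Let $0<\rho\le\frac12$. On $B_\rho$ the vector $f_i=\Delta^mu_i$ is normal to $N$, while $(x\cdot\nabla)w_i=(x\cdot\nabla)u_i$ is tangent to $N$. So \eqref{eq:poh} holds. Also,
\[
  \psi_i(|y|)\le\psi_i(\rho)\max\{|y|/\rho,\ \rho/|y|\}^\alpha ,
\]
so \eqref{eq:growth} holds with $A=A_i\psi_i(\rho)$. Theorem~\ref{thm:key} gives
\begin{equation}\label{eq:linear}
  [u_i](x)\le C_0A_i\,\psi_i(|x|)\qquad\text{for }0<|x|\le\tfrac12 .
\end{equation}

It remains to bound $A_i$. Take $\delta_0$ and $R_0$ from Lemma~\ref{lem:small} with $\eps=\min\{1,(2C_0C_1)^{-1}\}$, and let $i$ be large. There are three regions.
\begin{itemize}
  \item If $\lambda_iR_0\le|y|\le\delta_0$, then \eqref{eq:quadratic} and \eqref{eq:linear} give
  \[
    |y|^n|f_i(y)|\le C_1\eps\,[u_i](y)\le\tfrac12A_i\,\psi_i(|y|).
  \]
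  \item If $|y|\ge\delta_0$, then $|y|^n|f_i(y)|$ is uniformly bounded by (H1), and $\psi_i(|y|)\ge\delta_0^\alpha$.
  \item If $y=\lambda_iz$ with $0<|z|\le R_0$, then $|y|^n|f_i(y)|=|z|^n|\Delta^mv_i(z)|$ is uniformly bounded by (H2), and $\psi_i(|y|)\ge R_0^{-\alpha}$.
\end{itemize}
Thus $A_i\le\max\{\frac12A_i,C\}$. Since $A_i$ is finite, $A_i\le C$, and the claim follows from \eqref{eq:linear}.
\end{proof}

\subsection{The energy and the oscillation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta\le\frac12$ and $R\ge1$, let $i$ be large, and write $\Sigma_i=\Sigma_i(\delta,R)$. We have
\[
  \sup_{\lambda_iR\le\rho\le\delta}\psi_i(\rho)\le\delta^\alpha+R^{-\alpha}\le2,
  \qquad
  \int_{\lambda_iR}^{\delta}\psi_i(\rho)\frac{d\rho}{\rho}\le\frac{\delta^\alpha+R^{-\alpha}}{\alpha}.
\]
Since $m\le n-1$, Claim~\ref{clm:decay} shows that on $\Sigma_i$,
\[
  |\nabla^mu_i|^2+|\nabla u_i|^n\le C\frac{\psi_i(|x|)}{|x|^{n}},
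  \qquad
  |\nabla u_i|\le C\frac{\psi_i(|x|)}{|x|}.
\]
Integrate the first inequality over $\Sigma_i$. Any two points of $\Sigma_i$ are joined by a radial segment followed by an arc of a great circle; integrate the second inequality along this path. We obtain
\begin{equation}\label{eq:neck}
  E(u_i;\Sigma_i)+\osc_{\Sigma_i}u_i\le C(\delta^\alpha+R^{-\alpha}),
\end{equation}
with $C$ independent of $\delta$ and $R$. This proves \eqref{eq:Q1} and \eqref{eq:Q2}.

For $\delta<s$, scale invariance gives
\[
  E(u_i;B_s)=E(u_i;B_s\setminus B_\delta)+E(v_i;B_R)+E(u_i;\Sigma_i).
\]
As $i\to\infty$, the first two terms on the right tend to $E(u_\infty;B_s\setminus B_\delta)$ and $E(\omega;B_R)$. This includes $s=1$ when the convergence holds up to $\partial B$. The third term is bounded by \eqref{eq:neck}. Letting $\delta\to0$ and $R\to\infty$ gives \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
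If $0<|x|<\delta$ and $|z|>R$, then $x$ and $\lambda_iz$ lie in $\Sigma_i$ for large $i$. So \eqref{eq:neck} gives $|u_\infty(x)-\omega(z)|\le C(\delta^\alpha+R^{-\alpha})$. By Cauchy's criterion both limits exist, and they coincide.
\end{proof}

\section{The Pohozaev identity for logarithmic potentials}\label{sec:pohozaev}

We now prove Theorem~\ref{thm:key}. Here constants depend only on $m$ and $\alpha$. Replacing $w$ by $A^{-1}w(\rho\,\cdot)$, we may assume that $\rho=A=1$.

The fundamental solution of $\Delta^m$ in $\R^{2m}$ is $\Gamma(x)=c_m\log|x|$, with $c_m\ne0$. Since $w$ has compact support, $w=\Gamma*f$. For $k\ge1$ we have $|\nabla^k\Gamma(x)|\le C|x|^{-k}$, which is locally integrable if $k\le n-1$. Therefore
\begin{equation}\label{eq:green}
  \nabla^kw(x)=\int_{\R^n}\nabla^k\Gamma(x-y)f(y)\,dy,\qquad 1\le k\le n-1 .
\end{equation}

By \eqref{eq:growth}, $|f(y)|\le|y|^{-n-\alpha}$ in $B$ and $|f(y)|\le|y|^{-n+\alpha}$ outside $B$. It follows that, for $1\le k\le n-1$,
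\begin{align}
  \int_B|y||f(y)|\,dy+\int_B\frac{|y||f(y)|}{|x-y|^k}\,dy&\le C\qquad\text{if }|x|=1,\label{eq:inner}\\
  \int_{\R^n\setminus B}\frac{|f(y)|}{|x-y|^k}\,dy&\le C\qquad\text{if }|x|\le1.\label{eq:outer}
\end{align}
Indeed, $\alpha<1$ makes $|y|^{1-n-\alpha}$ integrable near $0$ and $|y|^{\alpha-n-k}$ integrable near infinity, while $k<n$ makes $|x-y|^{-k}$ integrable near $x$.

\subsection{The coefficient of the logarithm}

The size condition \eqref{eq:growth} alone does not control the vector
\[
  q=\int_Bf(y)\,dy .
\]
We bound it using \eqref{eq:poh}. Inserting \eqref{eq:green} with $k=1$ into \eqref{eq:poh} and dividing by $c_m$ gives
\begin{equation}\label{eq:double}
  \int_B\int_{\R^n}\frac{x\cdot(x-y)}{|x-y|^2}\inner{f(x),f(y)}dy\,dx=0 .
\end{equation}
This integral converges absolutely, since $f$ is bounded and has compact support. Now
\[
  \frac{x\cdot(x-y)}{|x-y|^2}+\frac{y\cdot(y-x)}{|x-y|^2}=1 .
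\]
Exchanging $x$ and $y$ therefore shows that the part of \eqref{eq:double} over $B\times B$ equals $\frac12|q|^2$. Hence
\begin{equation}\label{eq:q}
  \frac12|q|^2\le\int_B|x||f(x)|\int_{\R^n\setminus B}\frac{|f(y)|}{|x-y|}\,dy\,dx\le C,
\end{equation}
by \eqref{eq:outer} and \eqref{eq:inner}.

\subsection{The remaining terms}

Let $|x|=1$ and $1\le k\le n-1$. We rewrite \eqref{eq:green} as
\begin{equation}\label{eq:split}
\begin{split}
  \nabla^kw(x)=\nabla^k\Gamma(x)\,q&+\int_B\big(\nabla^k\Gamma(x-y)-\nabla^k\Gamma(x)\big)f(y)\,dy\\
  &+\int_{\R^n\setminus B}\nabla^k\Gamma(x-y)f(y)\,dy .
\end{split}
\end{equation}
For $y\in B$ we have $|x-y|\le2$, and
\[
  \big|\nabla^k\Gamma(x-y)-\nabla^k\Gamma(x)\big|\le\frac{C|y|}{|x-y|^k}.
\]
This follows from the mean value theorem if $|y|\le\frac12$, and from the triangle inequality if $|y|>\frac12$. The three terms in \eqref{eq:split} are thus bounded by \eqref{eq:q}, \eqref{eq:inner} and \eqref{eq:outer}, respectively. So $[w]\le C_0$ on $\partial B$, and Theorem~\ref{thm:key} is proved.\qed

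\appendix
\section{Smallness on the neck}\label{sec:small}

For a smooth map $u$, set
\[
  \Phi_u=\max_{1\le k\le n-1}|\nabla^ku|^{1/k}.
\]
This quantity scales like $|\nabla u|$. Moreover, $[u](x)\le|x|\Phi_u(x)$ whenever the right side is at most $1$.

We use the interior estimate for $\Delta^m$ \cite{ADN}: for bounded open sets $\Omega'\Subset\Omega$, $l\ge0$, $1<p<\infty$ and smooth $U$,
\begin{equation}\label{eq:Lp}
  \|U\|_{W^{n+l,p}(\Omega')}\le C\big(\|\Delta^mU\|_{W^{l,p}(\Omega)}+\|U\|_{L^p(\Omega)}\big).
\end{equation}
It implies that \emph{a sequence of polyharmonic maps $U_i$ into $N$ with $\Phi_{U_i}$ locally uniformly bounded has a subsequence converging in $C^\infty_{loc}$}. To see this, fix $p>n$. The right side of \eqref{eq:system} is locally bounded, so $U_i$ is bounded in $W^{n,p}_{loc}$. That right side involves only derivatives of order at most $n-1$, and $W^{l+1,p}_{loc}$ is an algebra. So a bound for $U_i$ in $W^{n+l,p}_{loc}$ bounds $\Delta^mU_i$ in $W^{l+1,p}_{loc}$, and hence $U_i$ in $W^{n+l+1,p}_{loc}$. Induction, the Sobolev embedding and the Arzel\`a--Ascoli theorem finish the argument.

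\begin{proof}[Proof of Lemma~\ref{lem:small}]
Write $\Phi_i=\Phi_{u_i}$. If the lemma fails for some $\eps$, then along a subsequence there are points $x_i$ with
\begin{equation}\label{eq:bad}
  x_i\to0,\qquad |x_i|/\lambda_i\to\infty,\qquad |x_i|\Phi_i(x_i)\ge\eps .
\end{equation}
Let $\mu_i=\max_{|x|\le1/2}|x|\Phi_i(x)$. We can arrange in addition that
\begin{equation}\label{eq:pick}
  \mu_i\le C|x_i|\Phi_i(x_i).
\end{equation}
This is automatic if $\mu_i$ is bounded. Otherwise, pass to a subsequence with $\mu_i\to\infty$, and replace $x_i$ by a point where the maximum is attained. The new points still satisfy \eqref{eq:bad}, because by (H1) and (H2) the function $|x|\Phi_i(x)$ is uniformly bounded on $\{\delta\le|x|\le\frac12\}\cup B_{\lambda_iR}$ for each fixed $\delta$ and $R$.

Now put
\[
  r_i=1/\Phi_i(x_i),\qquad U_i(z)=u_i(x_i+r_iz),\qquad z_i=-x_i/r_i .
\]
Then $r_i\le|x_i|/\eps\to0$, $|z_i|\ge\eps$ and $\Phi_{U_i}(0)=1$. On any bounded set of $z\neq z_i$, and for large $i$, \eqref{eq:pick} gives
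\[
  \Phi_{U_i}(z)=r_i\Phi_i(x_i+r_iz)\le\frac{\mu_i}{|z-z_i|}\le\frac{C|z_i|}{|z-z_i|}.
\]
Along a subsequence, $z_i\to z_\infty\in\R^n\cup\{\infty\}$ with $|z_\infty|\ge\eps$, and $\Phi_{U_i}$ is locally uniformly bounded on $\R^n\setminus\{z_\infty\}$. So a further subsequence of $U_i$ converges there, locally smoothly, to a polyharmonic map $U$. Since $\Phi_U(0)=1$, the map $U$ is not constant. Since $|x_i|/\lambda_i\to\infty$, condition \eqref{eq:other} holds. Thus $U$ is a second bubble, contrary to (H3).
\end{proof}

\begin{rmk}
The same map $U$ contradicts \eqref{eq:DT}. The ball of radius $\eps r_i/2$ about $x_i$ lies in $B_{2|x_i|}\setminus B_{|x_i|/2}$, and the energy of $u_i$ on this ball tends to $E(U;B_{\eps/2})>0$. So the lemma, and with it Theorem~\ref{thm:main}, also holds with \eqref{eq:DT} in place of (H3).
\end{rmk}

\end{document}
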